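\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\partial}
\newcommand{\sdot}{\!\cdot\!}

\begin{document}

\begin{center}
{\Large\bf The Effective $N=1$ Supergravity of M-Theory\\[1mm]
to All Orders in the Warping}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The vacuum of M-theory on a Calabi-Yau three-fold times $S^1/{\bf Z}_2$ is
warped. For a general three-fold, the four-dimensional K\"ahler potential has
been available to first order in the warping. We obtain it to all orders, for
arbitrary intersection numbers and source charges and for any number of
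five-branes, within the two-derivative five-dimensional theory. If every
modulus is described by a linear multiplet, the superconformal Lagrangian is a
single integral over the orbifold, with Bianchi identities imposed as field
equations. We derive it by a component reduction and show that its kinetic
terms are positive. We prove a no-scale identity conjectured by Paccetti
Correia and Schmidt, and a sharp universal bound on the first-order
approximation. For elliptic three-folds with a large base, the result
reproduces the K\"ahler potential of the dual F-theory compactification.
\end{abstract}

\section{Introduction}

At strong coupling, the $E_8\times E_8$ heterotic string on a Calabi-Yau
three-fold $X$ becomes M-theory on
\begin{equation}
X\times S^1/{\bf Z}_2 ,
\end{equation}
possibly with five-branes wrapped on curves of $X$ \cite{HW,W}. The fixed
planes and the five-branes are magnetic sources of the four-form field, and
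the geometry of $X$ therefore varies along the orbifold. This warping is not
small when the observed gravitational and gauge couplings are matched
\cite{W}.

Derendinger and Sauser \cite{DS} gave a superconformal formulation of the
four-dimensional theory in which the Bianchi identities of M-theory are the
field equations of Lagrange multipliers. For the universal moduli, and to
first order in the sources, its chiral version has
\begin{equation}\label{KDS}
\begin{aligned}
K&=-\log\bigl(S+\ov S+2\delta\,\ov Me^AM-\epsilon|W|^2\bigr)
-3\log\bigl(T+\ov T-2\ov Me^AM\bigr),\\
f_a&=S+\beta^aT ,
\end{aligned}
\end{equation}
where $M$ is the charged matter and $W$ its superpotential (see also
\cite{LOW}). The first-order theory has been extended to several K\"ahler
moduli and to five-branes \cite{LOSW,DS2,MPS,BL}. Its version with linear
multiplets is used in \cite{MRW,MRVV}.

Beyond first order, the strongest results known to us are those of Paccetti
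Correia, Schmidt and Tavartkiladze \cite{PST,PS}. They expressed $e^{-K/3}$ as
an integral over the warped background and showed how boundary matter enters.
They evaluated the integral for $h^{1,1}=1$ with any number of five-branes, and
for a three-modulus model with a single charge. They also conjectured a
no-scale identity for the general case and proved it in the absence of
five-branes. Other treatments of the fully warped effective action, such as
\cite{LMT,AM,Ying}, concern the universal sector, and model building with
several K\"ahler moduli relies on the linearized background \cite{ADO}.

In this paper we solve the general case. Our result is
\begin{equation}\label{main}
e^{K}=\cF(\ell_A)=\int_0^\ell\! dy\;
P\Bigl(h-\sum_{n=0}^p\beta^n\,(y-y_n)_+\Bigr),
\qquad
T^A+\ov T^A-k^A=\frac{\dd\log\cF}{\dd\ell_A}\,.
\end{equation}
The variables $\ell_A=(\ell,h_i,y_1,\dots,y_p)$ are the scalars of linear
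multiplets, one for the dilaton, for each K\"ahler modulus and for each of the
$p$ five-branes, and $y_0=0$. The $T^A$ are the dual chiral multiplets, the
$\beta^n$ are the source charges, and the $k^A$ are the matter sources. The
function $P$ depends only on the intersection numbers and is already present in
the unwarped theory. The whole effect of the warping is thus one quadrature.

The statement is exact for the two-derivative five-dimensional action recalled
in Section \ref{sec5d}. We do not include massive Calabi-Yau modes,
higher-derivative terms or instantons. Complex structure moduli and the
remaining five-brane zero modes are omitted.

Section \ref{secbulk} presents the bulk Lagrangian, derives it from five
dimensions and establishes its positivity. Section \ref{secplanes} adds the
gauge and matter multiplets of the fixed planes. In Section \ref{secanom} we
recover the anomaly-cancelling terms of \cite{DS}, compute what replaces them
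at finite warping and compare with F-theory. Section \ref{secconc} concludes,
and conventions are collected in an appendix.

\section{Warped four-dimensional supergravity: bulk dynamics}\label{secbulk}

We first fix the five-dimensional input and state the four-dimensional
Lagrangian. We then compute the bosonic terms on both sides and find that they
agree. Fermionic terms follow from $N=1$ supersymmetry.

\subsection{The five-dimensional theory}\label{sec5d}

On the K\"ahler cone $\cK$ of $X$, define
\begin{equation}
\cN(\tau)=\tfrac16\,d_{ijk}\tau^i\tau^j\tau^k,\qquad
G_{ij}(\tau)=-\dd_i\dd_j\log\cN .
\end{equation}
The matrix $G_{ij}$ is positive by the Hodge index theorem. Since $\cK$ is
convex, the map $\tau^i\mapsto H_i=\dd_i\log\cN$ is then one-to-one onto an
open cone $\cC$ of curve classes. We write $\tau(H)$ for its inverse and
set\footnote{Up to a constant, $P^{1/2}$ is the volume function of curve
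classes studied in \cite{LX}.}
\begin{equation}
P(H)=1/\cN(\tau(H)).
\end{equation}
This function is homogeneous of degree three. From $H\sdot\tau=3$ and
$dH_i=-G_{ij}d\tau^j$,
\begin{equation}\label{Pder}
\frac{\dd\log P}{\dd H_i}=\tau^i,\qquad
\frac{\dd^2\log P}{\dd H_i\dd H_j}=-G^{ij}(\tau).
\end{equation}
Strict concavity of $\log\cN$ gives, for all $v\in\cK$ and $H\in\cC$,
\begin{equation}\label{fenchel}
\log\bigl(\cN(v)P(H)\bigr)\le H\sdot v-3,
\end{equation}
with equality only for $v=\tau(H)$.

The sources are labelled $n=0,\dots,p+1$ in their order along the orbifold.
Their charges $\beta^n_i$ are curve classes, and $\sum_n\beta^n=0$. The fixed
planes are $n=0$ and $n=p+1$. The other sources are five-branes on effective
curves, for which $\beta^n\sdot\tau>0$ on $\cK$. The four-form flux $\alpha_i$
at a point is the sum of the charges lying to its left.

The scalars are the volume $\cV$ of $X$, the shape moduli $b^i$ with
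$\cN(b)=1$, the dual $\sigma$ of the three-form, the $(3,0)$ mode $\xi$, and an
axion $\chi_n$ on each five-brane. There are also $h^{1,1}$ vectors $A^i$. On
the interval, with $\kappa_5=1$, the action is \cite{LOSW,BL}
\begin{equation}\label{S5}
\begin{aligned}
{\cal S}_5={}&\frac12\int\!\sqrt{-g}\,\Bigl[R-\tfrac12G_{ij}\dd b^i\dd b^j
-\tfrac14G_{ij}F^i_{\alpha\beta}F^{j\alpha\beta}
-\frac{(\dd\cV)^2+\Theta^2+G^{ij}\alpha_i\alpha_j}{2\cV^2}
-\frac{2|\dd\xi|^2}{\cV}\Bigr]\\
&-\frac12\sum_{n=0}^{p+1}\int\!\sqrt{-\gamma}\;\frac{\beta^n\sdot b}{\cV}
-\frac14\sum_{n=1}^{p}\int\!\sqrt{-\gamma}\;\frac{j_n^2}{\cV\,\beta^n\sdot b}\,,
\end{aligned}
\end{equation}
with $G_{ij}=G_{ij}(b)$ and
\begin{equation}
\Theta=d\sigma+\alpha\sdot A+i(\ov\xi d\xi-\xi d\ov\xi),\qquad
j_n=d\chi_n-\beta^n\sdot A .
\end{equation}
Across the $n$-th five-brane, $\sigma$ jumps by $-\chi_n$. Gibbons-Hawking
terms are understood. The Chern-Simons term $AFF$ is not displayed, since it
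will only contribute with four space-time derivatives. In the absence of
matter, $A^i_\mu$ and $\xi$ vanish on the planes.

\subsection{Bulk Lagrangian}

For $\ell_A=(\ell,h_i,y_n)$ with $0=y_0<y_1<\dots<y_p<\ell$, let
\begin{equation}\label{HF}
H_i(y)=h_i-\sum_{n=0}^p\beta^n_i\,(y-y_n)_+,\qquad
\cF(\ell_A)=\int_0^\ell dy\,P(H(y)).
\end{equation}
We denote by $\cD$ the set of $\ell_A$ for which $H(y)\in\cC$ on all of
$[0,\ell]$. On $\cD$, the function $\cF$ is smooth and homogeneous of degree
four.

We use the superconformal calculus of \cite{DS}, with chiral compensator $S_0$.
To each $\ell_A$ we associate a real vector multiplet $V_A$ of Weyl weight two
and a weightless chiral multiplier $T^A=(S,T^i,Z^n)$. The bulk Lagrangian is
\begin{equation}\label{LB}
\cL_{\rm B}=\Bigl[\,8\,(S_0\ov S_0)^{-3}\,\cF(V_A)-(T^A+\ov T^A)V_A\Bigr]_D .
\end{equation}
Both terms have weight two. The field equations of the $T^A$ are the
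supersymmetric Bianchi identities: they make each $V_A$ a linear multiplet.

To solve instead for the $V_A$, write $V_A=\frac12\Upsilon\ell_A$ with
$\Upsilon=S_0\ov S_0\,\cF(\ell_A)^{-1/3}$. Their field equations become
\begin{equation}\label{sdef}
T^A+\ov T^A=s^A\equiv\frac{\dd\log\cF}{\dd\ell_A}\,.
\end{equation}
Homogeneity gives $\ell_As^A=4$, and so
\begin{equation}\label{Lchiral}
\cL_{\rm B}=-\tfrac32\,[\Upsilon]_D=-\tfrac32\bigl[S_0\ov S_0\,e^{-K/3}\bigr]_D,
\qquad K=\log\cF .
\end{equation}
The Einstein frame is $\Upsilon=\kappa^{-2}$, and we take $\kappa=1$. We show
below that (\ref{sdef}) determines $\ell_A$ uniquely. Since
$dK=s^Ad\ell_A=-\ell_Ads^A$, the derivatives of $K$ with respect to $s^A$ and
the inverse K\"ahler metric are
\begin{equation}\label{Kder}
K_A=-\ell_A,\qquad
K^{AB}=-\frac{\dd^2\log\cF}{\dd\ell_A\dd\ell_B}\,.
\end{equation}

For $\cN=\tau^3$ and no sources, $\cF=\ell h^3/27$. The first term of
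(\ref{LB}) is then $\frac{8}{27}VL_T^3/(S_0\ov S_0)^3$ in the notation of
\cite{DS}. This is what one finds by eliminating $V_T$ from their expression
$-(S_0\ov S_0V_T)^{3/2}(2V)^{-1/2}+L_TV_T$.

\subsection{Component expressions}

The scalar and gravitational terms of (\ref{Lchiral}) are, with
$T^A=\frac12(s^A+i\theta^A)$,
\begin{equation}\label{target}
e^{-1}\cL_{\rm B}=\tfrac12R-\tfrac14K_{AB}\bigl(\dd_\mu s^A\dd^\mu s^B
+\dd_\mu\theta^A\dd^\mu\theta^B\bigr).
\end{equation}
We now obtain this expression from (\ref{S5}), without expanding in the
charges.

\subsubsection{The vacuum}

Take $ds^2=e^{2\varphi}\eta_{\mu\nu}dx^\mu dx^\nu+dr^2$, and let a prime denote
$d/dr$. The tensions can be written as a bulk integral,
\[
\sum_ne^{4\varphi}\frac{\beta^n\sdot b}{\cV}
=-\int dr\;\alpha\sdot\Bigl(\frac{e^{4\varphi}b}{\cV}\Bigr)' .
\]
The static action is then a sum of squares:
\begin{equation}\label{squares}
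\begin{gathered}
\frac12\int d^4x\,dr\,e^{4\varphi}\Bigl[
12\Bigl(\varphi'+\frac{\alpha\sdot b}{6\cV}\Bigr)^2
-\frac{(\cV'+\alpha\sdot b)^2}{2\cV^2}-\tfrac12G_{ij}Y^iY^j\Bigr],\\
Y^i=b^{i\prime}-\frac1\cV\Bigl(G^{ij}\alpha_j-\tfrac13\,b^i\,\alpha\sdot b\Bigr).
\end{gathered}
\end{equation}
The squares vanish on the BPS domain wall of \cite{LOSW}. In our variables it
reads
\begin{equation}\label{wall}
e^{6\varphi}=P(H),\qquad b=P^{1/3}\tau(H),\qquad \cV=\frac{P}{\cF},\qquad
dr=\frac{P^{2/3}}{\cF}\,dy,
\end{equation}
as one checks from (\ref{Pder}) and $dH/dy=-\alpha$. It satisfies
$\int e^{2\varphi}dr=1$, the Einstein frame condition. Conversely, on any BPS
wall with this normalization, $H_i=e^{2\varphi}\dd_i\cN(b)$ and
$dy=e^{2\varphi}dr/\cV$ obey $dH/dy=-\alpha$. Hence $\cD$ is precisely the set
of these vacua.

The reduction is simplest in the coordinate $w\in[0,1]$ defined by
$dw=e^{2\varphi}dr=P\,dy/\cF$, in which the four-dimensional graviton is
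uniformly distributed. Then
\begin{equation}\label{wgauge}
ds^2=e^{2\varphi}g_{\mu\nu}dx^\mu dx^\nu+e^{-4\varphi}dw^2,\qquad
\rho\equiv\frac{dy}{dw}=\frac1\cV,\qquad
\frac{d\cV}{dw}=-\alpha\sdot\tau .
\end{equation}
The five-branes are at $w_n$, and a subscript $n$ will mean evaluation there.
Differentiating (\ref{HF}) gives $s^A=(s,t^i,z^n)$ with
\begin{equation}\label{periods}
s=\cV(1),\qquad t^i=\int_0^1\tau^i\,dw,\qquad
z^n=\int_{w_n}^1\beta^n\sdot\tau\,dw .
\end{equation}
As $\tau\,dw=b\,dr$, these are the volume of $X$ at the second plane and the
volumes of open membranes. They are the usual real parts of the chiral moduli.

\subsubsection{Bianchi identities and a pairing formula}

Call $u=(E^i(w),\Theta(w),j_n)$ a \emph{profile} if
\begin{equation}\label{bianchi}
\frac{d\Theta}{dw}=-\alpha\sdot E\quad\text{between sources},\qquad
\Theta(w_n^+)-\Theta(w_n^-)=-j_n .
\end{equation}
Define its periods and its norm by
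\begin{gather}
\pi^A(u)=\Bigl(\Theta(1),\ \int_0^1E^i\,dw,\
j_n+\int_{w_n}^1\beta^n\sdot E\,dw\Bigr),\\
\langle u,u\rangle=\int_0^1dw\,\bigl[G_{ij}(\tau)E^iE^j+\rho^2\Theta^2\bigr]
+\sum_{n=1}^p\frac{\rho_n\,j_n^2}{\beta^n\sdot\tau_n}\,.\label{norm}
\end{gather}
The norm is positive definite.

A change $\delta\ell_A$ of the vacuum, with all functions compared at fixed
$w$, defines
\begin{equation}
u_\delta=\bigl(\delta\tau^i,\ \delta\cV,\ -\beta^n\sdot\tau_n\,\delta w_n\bigr).
\end{equation}
This is a profile. The first condition in (\ref{bianchi}) is the variation of
the last equation in (\ref{wgauge}), and the second expresses the continuity of
$\cV$ at a displaced five-brane. By (\ref{periods}),
$\pi^A(u_\delta)=\delta s^A$.

The central identity is that, for every profile $u$,
\begin{equation}\label{pairing}
\langle u_\delta,u\rangle=-\delta\ell_A\,\pi^A(u).
\end{equation}
To prove it, use $G_{ij}\delta\tau^j=-\delta H_i$ and
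$\rho^2\delta\cV=-\delta\rho$ to write
\begin{equation}\label{step1}
-\langle u_\delta,u\rangle=\int_0^1dw\,(\delta H\sdot E+\delta\rho\,\Theta)
+\sum_{n=1}^p\rho_n\,\delta w_n\,j_n .
\end{equation}
Let $\eta(w)=\delta y(w)$, a continuous function with $\eta(0)=0$ and
$\eta(1)=\delta\ell$. Then
\[
\delta\rho=\frac{d\eta}{dw},\qquad
\delta y_n=\eta(w_n)+\rho_n\delta w_n,\qquad
\delta H=\delta h-\alpha\eta+\sum_{n=1}^p{\bf 1}_{w>w_n}\,\beta^n\delta y_n .
\]
An integration by parts using (\ref{bianchi}) gives
\[
\int_0^1\delta\rho\,\Theta\,dw=\delta\ell\,\Theta(1)
+\int_0^1\eta\,\alpha\sdot E\,dw+\sum_{n=1}^p\eta(w_n)\,j_n .
\]
In (\ref{step1}) the two terms $\eta\,\alpha\sdot E$ cancel, and the
coefficients of $j_n$ add up to $\delta y_n$. What remains is
$\delta\ell_A\pi^A(u)$, which proves (\ref{pairing}).

Taking $u=u_\delta$,
\begin{equation}\label{hessian}
\langle u_\delta,u_\delta\rangle=-\delta\ell_A\,\delta s^A
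=K^{AB}\delta\ell_A\delta\ell_B .
\end{equation}
The left side vanishes only if $\delta\rho$, $\delta H$ and all $\delta w_n$
vanish. This forces $\eta=0$ and then $\delta\ell_A=0$. Therefore
\emph{$K^{AB}$ is positive definite everywhere on $\cD$}. In particular
(\ref{sdef}) is locally invertible, and (\ref{hessian}) equals
$K_{AB}\delta s^A\delta s^B$.

\subsubsection{Geometric moduli}

Let $\ell_A$ and $g_{\mu\nu}$ in (\ref{wall}) and (\ref{wgauge}) depend on
$x^\mu$. The static configuration is a stationary point of the action, so
corrections to it of second order in $\dd_\mu$ do not affect the two-derivative
Lagrangian. By four-dimensional covariance, only $g_{\mu w}$ and $A^i_\mu$ can
be corrected at first order. The former is removed by a diffeomorphism
$x^\mu\to x^\mu+\zeta^\mu(x,w)$, which changes the other fields at second
order. The latter is treated in the next paragraph.

The terms without $\dd_\mu$ are (\ref{squares}) and vanish. Up to a total
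derivative, the others give
\begin{equation}
\begin{aligned}
e^{-1}\cL={}&\tfrac12R-\frac14\int_0^1dw\,\bigl[12(\dd_\mu\varphi)^2
+G_{ij}(b)\dd_\mu b^i\dd^\mu b^j+\rho^2(\dd_\mu\cV)^2\bigr]\\
&-\frac14\sum_{n=1}^p\rho_n\,\beta^n\sdot\tau_n\,(\dd_\mu w_n)^2 .
\end{aligned}
\end{equation}
The last term comes from
$\sqrt{-\gamma}=e\,e^{4\varphi}[1+\frac12e^{-6\varphi}(\dd_\mu w_n)^2+\dots]$.
The fields are continuous in $w$, so the moving kinks produce no further
localized terms.

Since $\tau=e^{-2\varphi}b$, $G_{ij}b^ib^j=3$ and $G_{ij}b^idb^j=0$, the first
two terms in the bracket add up to $G_{ij}(\tau)\dd_\mu\tau^i\dd^\mu\tau^j$.
The kinetic terms are thus $-\frac14\langle u_\delta,u_\delta\rangle$ with
$\delta=\dd_\mu$. By (\ref{hessian}) they equal
$-\frac14K_{AB}\dd_\mu s^A\dd^\mu s^B$.

\subsubsection{Axions}\label{secaxion}

Set $\xi=0$. The term $\Theta_w^2$ has no space-time derivative and imposes
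$\Theta_w=0$. The field strengths $F^i_{\mu\nu}$ are of second order and drop
out. For each $\mu$, the Bianchi identity $d\Theta=\alpha\sdot F$ and the jump
of $\sigma$ then state that
\[
u_\mu=(F^i_{\mu w},\,\Theta_\mu,\,j_{n\mu})
\]
is a profile. Because $A^i_\mu$ vanishes on the planes, its periods are
\begin{equation}\label{axions}
\pi^A(u_\mu)=\dd_\mu\theta^A,\qquad
\theta^A=\Bigl(\sigma(1),\ \int_0^1A^i_w\,dw,\
\chi_n+\int_{w_n}^1\beta^n\sdot A_w\,dw\Bigr).
\end{equation}
In the metric (\ref{wgauge}), with $e^{4\varphi}G_{ij}(b)=G_{ij}(\tau)$, the
terms $F^2$, $\Theta^2$ and $j_n^2$ of (\ref{S5}) are exactly
$-\frac14\langle u_\mu,u^\mu\rangle$.

As the massive fields $A^i_\mu(w)$ vary, $u_\mu$ runs over all profiles with
periods (\ref{axions}). One of them is the $u_\delta$ with
$\delta s^A=\dd_\mu\theta^A$. Any other differs from it by a profile with zero
periods, which is orthogonal to $u_\delta$ by (\ref{pairing}). Hence $u_\delta$
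is the stationary point, and integrating out $A^i_\mu$ leaves
$-\frac14K_{AB}\dd_\mu\theta^A\dd^\mu\theta^B$. This completes the derivation
of (\ref{target}).

\subsubsection{Superpotential}\label{secW}

The homogeneity of $\cF$ and (\ref{Kder}) give
\begin{equation}\label{noscale}
K_As^A=-4,\qquad K_{AB}s^B=-K_A,\qquad K^{AB}K_AK_B=4 .
\end{equation}
These are the relations (2.24)--(2.26) conjectured in \cite{PS} for arbitrary
intersection numbers and five-branes. For any superpotential $W(T^A)$, the
scalar potential is then explicit in the linear variables:
\begin{equation}\label{VF}
V_F=\cF\,\bigl|W-s^AW_A\bigr|^2
-\frac{\dd^2\cF}{\dd\ell_A\dd\ell_B}\,W_A\ov W_B .
\end{equation}

This can be tested independently of the kinetic terms. Superpotentials $W_1$
and $W_2$ on the planes impose $\xi(0)=W_1$ and $\xi(1)=-W_2$ \cite{LOSW}. The
gradient energy of $\xi$ in (\ref{S5}) is
$\int dw\,e^{6\varphi}\cV^{-1}|\dd_w\xi|^2=\cF\int dw\,|\dd_w\xi|^2$. To
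quadratic order in the $W_a$ it is minimized by
\begin{equation}\label{xi}
\xi=(1-w)\,W_1-w\,W_2 ,
\end{equation}
and equals $\cF|W_1+W_2|^2$. This agrees with (\ref{VF}) for constant
$W=W_1+W_2$.

\subsection{A variational formula}

It remains to show that (\ref{sdef}) is globally invertible. The argument also
relates our result to the integral of \cite{PS}.\footnote{The reasoning in this
paragraph, like the choice of the coordinate $w$, is adapted from the
one-dimensional transport proof of the Pr\'ekopa-Leindler inequality.
Eq.~(\ref{hessian}) is an infinitesimal version of it, in the spirit of
\cite{BrL}.}

A \emph{trial configuration} consists of a piecewise continuous path
$v(w)\in\cK$, positions $\tilde w_n\in[0,1]$ in any order, and a continuous
function $U(w)>0$ with
\[
\frac{dU}{dw}=-\Bigl(\beta^0+\sum_{n=1}^p{\bf 1}_{w>\tilde w_n}\beta^n\Bigr)\sdot v .
\]
Its periods $\tilde s^A$ are defined as in (\ref{periods}), with
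$(\tau,\cV,w_n)$ replaced by $(v,U,\tilde w_n)$. Let
\begin{equation}
I=\int_0^1dw\,\bigl(\cN(v)\,U\bigr)^{1/3},
\end{equation}
which is the integral (2.18) of \cite{PS}. For every trial configuration and
every $\ell_A\in\cD$,
\begin{equation}\label{ineq}
3\log I+\log\cF(\ell_A)\le\ell_A\tilde s^A-4 .
\end{equation}

Indeed, $I$ and $\tilde s^A$ are invariant under reparametrizations, so we may
assume $\cN(v)U=I^3$. Let $y(w)$, $H$ and $\rho$ be the functions of the vacuum
$\ell_A$, which obey $P\rho=\cF$. By (\ref{fenchel}) and $\log x\le x-1$, at
each $w$,
\[
3\log I+\log\cF=\log\bigl(\cN(v)P(H)\bigr)+\log(\rho U)\le H\sdot v+\rho U-4 .
\]
Integrating $\rho U$ by parts,
\[
\int_0^1(H\sdot v+\rho U)\,dw=\ell_A\tilde s^A
-\sum_{n=1}^p\int_0^1\beta^n\sdot v\,
\bigl[(y-y_n)_+-{\bf 1}_{w>\tilde w_n}(y-y_n)\bigr]dw .
\]
The square bracket is non-negative and $\beta^n\sdot v>0$, which proves
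(\ref{ineq}). Equality requires $v=\tau$, $U=\cV$ and $\tilde w_n=w_n$, so it
holds only for the vacuum itself.

Choosing $\tilde s^A=s^A(\ell)$ makes the right side of (\ref{ineq}) vanish.
Hence
\begin{equation}\label{max}
e^{-K/3}=\max\bigl\{I:\ \tilde s^A=s^A\bigr\},
\end{equation}
and the maximum is attained only by the vacuum. Two vacua with the same $s^A$
would both be this unique maximizer. The map $\ell_A\mapsto s^A$ is therefore
one-to-one on $\cD$, and $K$ is single-valued.

\section{Fixed planes: gauge and matter contributions}\label{secplanes}
\setcounter{equation}{0}

Following \cite{PS}, we describe the matter multiplets $M^I$ on plane $a=1,2$
by real gauge-invariant functions $k^i_a(M,\ov M)$. The universal multiplet of
\cite{DS} has $k_1=2\ov Me^AM$. The kinetic terms on the planes are
\begin{equation}\label{Splanes}
-\sum_a\int\!\sqrt{-\gamma}\,\Bigl[b_i\,k^i_{a,I\ov J}\,D_\mu M^ID^\mu\ov M^J
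+\tfrac18\cV\,{\rm tr}\,F_a^2\Bigr],\qquad b_i=\dd_i\cN(b).
\end{equation}
The modified Bianchi identity sets $A^i_\mu(0)=J^i_{1\mu}$ and
$A^i_\mu(1)=-J^i_{2\mu}$, where
$J^i_{a\mu}=i(k^i_{a,I}D_\mu M^I-{\rm c.c.})$.

The Lagrangian including these fields is
\begin{equation}\label{Lfull}
\begin{aligned}
\cL={}&\Bigl[8(S_0\ov S_0)^{-3}\cF(V_A)
-(T^A+\ov T^A)\Bigl(V_A+2\sum_ac^a_A\Omega^a\Bigr)+V_Ak^A\Bigr]_D\\
&+\bigl[S_0^3(W_1+W_2)\bigr]_F ,
\end{aligned}
\end{equation}
where $\Omega^a$ is the Chern-Simons multiplet of plane $a$. The coefficients
are defined by
\begin{gather}
\ell_Ak^A=H(0)\sdot k_1+H(\ell)\sdot k_2,\quad\text{that is,}\quad
k^A=\bigl(\beta^{p+1}\sdot k_2,\ k_1^i+k_2^i,\ \beta^n\sdot k_2\bigr),
\label{kA}\\
f_a=c^a_AT^A,\qquad f_1=S+\beta^0_iT^i+\sum_{n=1}^pZ^n,\qquad f_2=S .
\label{fa}
\end{gather}
Solving for the $V_A$ gives gauge kinetic functions $f_a$ and the K\"ahler
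potential (\ref{main}), in which $s^A=T^A+\ov T^A-k^A$. For $p=0$, this way of
adding matter to the bulk potential is that of \cite{PS}.

To verify (\ref{Lfull}), we expand its scalar kinetic terms:
\begin{equation}\label{mattercomp}
-\tfrac14K_{AB}\bigl[\dd_\mu s^A\dd^\mu s^B
+(\dd_\mu\theta^A+J^A_\mu)(\dd^\mu\theta^B+J^{B\mu})\bigr]
-\ell_Ak^A_{I\ov J}\,D_\mu M^ID^\mu\ov M^J ,
\end{equation}
with $J^A_\mu=i(k^A_ID_\mu M^I-{\rm c.c.})$. In five dimensions, the new
boundary values of $A^i_\mu$ leave (\ref{bianchi}) unchanged and add
\[
\bigl(\beta^{p+1}\sdot J_2,\ J^i_1+J^i_2,\ \beta^n\sdot J_2\bigr)=J^A
\]
to the periods (\ref{axions}). The argument of paragraph \ref{secaxion} then
yields the bracket in (\ref{mattercomp}). The last term follows from
(\ref{Splanes}) because $e^{2\varphi}b_i=H_i$. Finally, (\ref{wgauge}) gives
$\cV(1)=s$ and $\cV(0)=s+\beta^0\sdot t+\sum_nz^n$ exactly, and holomorphy then
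fixes (\ref{fa}).

The metric (\ref{mattercomp}) is block diagonal in the one-forms
$dT^A-k^A_IdM^I$ and $dM^I$, and the holomorphic differential of $K$ involves
only the first set. Positivity and the last identity in (\ref{noscale})
therefore extend to the theory with matter, whenever the boundary kinetic terms
are positive.

For a general bundle, the matter metric on a plane is a function
${\cal Z}_{I\ov J}(b)$ which need not be linear in $b_i$. It is the tree-level
metric, homogeneous of degree $-1$ in the K\"ahler moduli. Since
$e^{2\varphi}{\cal Z}(b)={\cal Z}(\tau)$, the warped matter metric at $M=0$ is
then the tree-level one evaluated at $\tau(H(0))$ or at $\tau(H(\ell))$.

\section{Anomaly-cancelling terms to all orders}\label{secanom}

The corrections in (\ref{KDS}) were obtained in \cite{DS} from the
Green-Schwarz counterterms. Here they are the first terms in the expansion of
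(\ref{Lfull}) in the multiplet $\ell$, which counts string loops. We first
recover them and then go to finite warping.

\subsection{The loop expansion}

Let $\hat y=y/\ell$, let a bar denote the average over $\hat y\in[0,1]$, and
define
\begin{equation}
q_i=\sum_{n=0}^p\beta^n_i\,(\hat y-\hat y_n)_+,\qquad
\Gamma_{ij}=\ov{q_iq_j}-\ov q_i\,\ov q_j .
\end{equation}
Then $H=\ov H-\ell(q-\ov q)$, and (\ref{Pder}) gives
\begin{equation}\label{Fexp}
\cF=\ell P(\ov H)\Bigl[1+\tfrac12\ell^2\,\Gamma_{ij}
\bigl(\tau^i\tau^j-G^{ij}\bigr)+O(\beta^3)\Bigr],\qquad\tau=\tau(\ov H).
\end{equation}
The chiral $K$ is the stationary value of $\log\cF-\ell_As^A+4$. In the
variables $(\ell,\ov H,\hat y_n)$,
\[
\ell_As^A=\ov H\sdot t+\ell\Bigl[s+\tfrac12\beta^0\sdot t
+\sum_{n=1}^p\Bigl(\tfrac12\beta^n\sdot t\,(1-\hat y_n)^2+\hat y_nz^n\Bigr)\Bigr].
\]
If only the leading term of (\ref{Fexp}) is kept, the stationary point is
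$\tau=t$, $\ell=1/\ov U$ and $\hat y_n=1-z^n/\beta^n\sdot t$. The stationary
value is
\begin{equation}\label{K1}
K_1=-\log\ov U-\log\cN(t),\qquad
\ov U=s+\tfrac12\beta^0\sdot t
+\sum_{n=1}^p\Bigl(z^n-\frac{(z^n)^2}{2\beta^n\sdot t}\Bigr).
\end{equation}
This is the known first-order potential \cite{DS2,MPS,BL}. Evaluating the next
term of (\ref{Fexp}) at the same point gives the two-loop term for an arbitrary
three-fold and arbitrary five-branes:
\begin{equation}\label{K2}
K=K_1+\frac{\Gamma_{ij}\bigl(t^it^j-G^{ij}(t)\bigr)}{2\,\ov U^2}+O(\beta^3).
\end{equation}
The expansion is at fixed $\ov U$, $t^i$ and $\hat y_n$. Without five-branes,
$\Gamma_{ij}=\beta^0_i\beta^0_j/12$.

To compare with (\ref{KDS}), take $\cN=\tau^3$, $p=0$, $\beta^0=2\beta$,
$k_1=2\ov Me^AM$ and $k_2=0$. With $\tilde S=S+\beta T$, one has
$f_{1,2}=\tilde S\pm\beta T$ and
\begin{equation}
K_1=-\log\bigl(\tilde S+\ov{\tilde S}-2\beta\,\ov Me^AM\bigr)
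-3\log\bigl(T+\ov T-2\ov Me^AM\bigr).
\end{equation}
The thresholds and the matter correction are fixed by a single coefficient, as
in \cite{DS}.\footnote{In the notation of (\ref{KDS}) we find
$\delta=-\beta^1$, whereas the March 2000 version of \cite{DS} has
$\delta=+\beta^1$. Our sign agrees with Eq.~(3.10) of \cite{PS}. It expresses
that the matter metric, proportional to $\cV^{1/3}$, is larger on the plane
where $X$ is larger.}

\subsection{The term quadratic in the superpotential}

In \cite{DS}, the coefficient $\epsilon$ is read off from the coupling of the
axionic sector to the current $J_\mu=i(\ov W\dd_\mu W-W\dd_\mu\ov W)$. We can
compute this coupling at finite warping. Take $W_1=W$ and $W_2=0$, so that
$\xi=(1-w)W$ by (\ref{xi}). Define
\begin{equation}\label{Delta}
\Delta=\int_0^1\rho\,(1-w)^2dw
=\int_0^\ell dy\,\Bigl(\frac1\cF\int_y^\ell P\bigl(H(y')\bigr)\,dy'\Bigr)^2 .
\end{equation}

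The kinetic term of $\xi$ gives $-\Delta|\dd_\mu W|^2$. In addition,
$\Theta_\mu$ is shifted by $(1-w)^2J_\mu$, while $\Theta_w$ is unchanged. To
first order in $J_\mu$ we may use the profile of paragraph \ref{secaxion}, for
which $\rho^2\Theta_\mu=-\dd_\mu\theta^A\,\dd\rho/\dd s^A$. The cross term in
$-\frac14\int\rho^2\Theta^2dw$ is then
\begin{equation}
\frac12\,\frac{\dd\Delta}{\dd s^A}\,\dd_\mu\theta^A\,J^\mu .
\end{equation}
Both couplings are exactly those produced by $K\to K+\Delta|W|^2$.
Equivalently, they come from the density
\begin{equation}
\bigl[\Delta(V_A)\,|W|^2\bigr]_D ,
\end{equation}
which has the correct weight because $\Delta$ is homogeneous of degree one.
Without warping, $\Delta=\ell/3$. This is the term $\epsilon[V|W|^2]_D$ of
\cite{DS}, with $\epsilon=1/3$ in our normalization of $W$.

The scope of this paragraph is narrower than that of the previous ones. Since
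$|W|^2$ is itself a potential, these couplings are of the same order as
four-derivative operators. We have computed the two couplings above and not the
other terms of that order.

\subsection{Explicit cases and comparison with F-theory}\label{secex}

For $h^{1,1}=1$ and $\cN=\tau^3$, the function $\cF$ is a quartic polynomial.
The integral $I$ does not depend on the trial configuration, and (\ref{max})
gives
\[
e^{-K/3}=\frac34\sum_{n=0}^p\frac{\cV_n^{4/3}-\cV_{n+1}^{4/3}}{\alpha_n},
\]
where $\alpha_n$ is the flux between sources $n$ and $n+1$. This is the result
of \cite{PST}.

A test with several moduli is provided by an elliptic three-fold over a surface
$B$, in the limit where $B$ is large compared with the fibre. Then
$\cN=\frac12\tau^e\,\tau_B^2$, where $\tau^e$ is the size of the fibre and
products of base classes are intersections on $B$. It follows that
$P=\frac12H_e\,H_B^2$. In this limit $H_e$ is large and its variation along the
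orbifold is negligible. Take one five-brane on a curve $C\subset B$ of class
$\beta^1$, and let $m=\ell-y_1$. Eq.~(\ref{HF}) gives
\begin{equation}\label{Fth}
\begin{aligned}
\frac{\cF}{h_e}={}&\tfrac12\ell\,h_B^2-\tfrac12\ell^2\,h_B\sdot\beta^0
+\tfrac16\ell^3(\beta^0)^2\\
&-\tfrac12m^2\,(h_B-\ell\beta^0)\sdot\beta^1
+\tfrac16m^3\,\beta^1\sdot(\beta^1-\beta^0).
\end{aligned}
\end{equation}

The base of the dual F-theory compactification is a ${\bf P}^1$ bundle over $B$
with a section $\Sigma$ of normal class $-\beta^0$, blown up along
$C\subset\Sigma$ \cite{FMW,DR}. Let ${\cal E}$ be the exceptional divisor and
$J_0=h_B+\ell\Sigma$. The intersection numbers follow from
\[
\Sigma^2=-\beta^0\Sigma,\qquad J_0^2{\cal E}=0,\qquad
J_0{\cal E}^2=-(h_B-\ell\beta^0)\sdot\beta^1,\qquad
{\cal E}^3=-\beta^1\sdot(\beta^1-\beta^0).
\]
The right side of (\ref{Fth}) is therefore $\frac16(J_0-m{\cal E})^3$. Its
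logarithm is the F-theory K\"ahler potential of the base moduli, written with
linear multiplets \cite{Grimm,MRVV}. The agreement includes the two-loop terms
absent from $K_1$. It confirms the expectation of \cite{MRVV} that the F-theory
potential contains the corrections to the heterotic one.

The chiral form can also be made explicit in new cases. Let
$\cN=\tau^1\tau^2\tau^3$, $p=0$ and $\beta^0=(\beta_1,\beta_2,0)$. Then
\[
\cF=\ell\,\ov H_3\,Q,\qquad Q=\ov H_1\ov H_2+\tfrac1{12}\beta_1\beta_2\ell^2 .
\]
Put $\nu=\beta_1\beta_2\ell^2/(12Q)$. The conditions
$\ov H_i>|\beta_i|\ell/2$ which define $\cD$ imply $-\frac12<\nu<\frac14$.
Eqs.~(\ref{sdef}) read
\[
\ell\,\ov U=1+2\nu,\qquad Q\,t^1t^2=1-\nu,\qquad \ov H_3\,t^3=1 .
\]
They give $\ell\,\Xi=1-4\nu$ for $\Xi=(\ov U^2-\beta_1\beta_2t^1t^2)^{1/2}$.
Thus $\ell(2\ov U+\Xi)=3$ and $\ell(\ov U+\Xi)=2(1-\nu)$, and
\begin{equation}\label{KSTU}
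K=-\log(t^1t^2t^3)+\log\frac{9\,(\ov U+\Xi)}{2\,(2\ov U+\Xi)^2}\,.
\end{equation}
The three-modulus example of \cite{PS} is $\beta_2=0$, where $K=K_1$. In
general $K-K_1=\beta_1\beta_2t^1t^2/(12\,\ov U^2)+\dots$, in agreement with
(\ref{K2}).

\subsection{On the accuracy of the first-order potential}

For every three-fold, every set of charges and every point of $\cD$,
\begin{equation}\label{bound}
K\le K_1+\log\frac{32}{27}\,.
\end{equation}
To see this, use in (\ref{max}) the trial configuration with constant $v=t$ and
$\tilde w_n=1-z^n/\beta^n\sdot t$. It has the required periods, and
\[
U(w)=s+\beta^0\sdot t\,(1-w)
+\sum_{n=1}^p\beta^n\sdot t\,\bigl(1-\max(w,\tilde w_n)\bigr).
\]
This function is concave, with mean $\ov U$. Its boundary values are $\cV(0)$
and $\cV(1)$, so it is positive. Berwald's inequality \cite{Ber} states that
for a positive concave $U$ on $[0,1]$, the quantity
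$[(c+1)\int U^c]^{1/c}$ is a non-increasing function of $c>0$. Comparing
$c=\frac13$ with $c=1$,
\[
e^{-K}\ge\cN(t)\Bigl(\int_0^1U^{1/3}dw\Bigr)^3
\ge\frac{27}{32}\,\cN(t)\,\ov U ,
\]
which is (\ref{bound}). The constant is optimal: it is approached for
$h^{1,1}=1$ and $p=0$ when the volume of $X$ on one plane tends to zero.

There is no such bound in the other direction. In (\ref{KSTU}) with
$\beta_1\beta_2<0$, the limit $\ov H_i\to|\beta_i|\ell/2$ for $i=1,2$ sends
$\ov U$ to zero at finite $t^i$. Then $K$ stays finite while $K_1$ diverges.
In this regime $X$ is much larger in the middle of the orbifold than at its
ends, which cannot happen for $h^{1,1}=1$ without five-branes. The first-order
formula can thus overestimate $e^K$ by an arbitrarily large factor, but it
never underestimates it by more than a factor $32/27$.

\section{Conclusions}\label{secconc}

We have obtained the two-derivative $N=1$ supergravity of five-dimensional
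heterotic M-theory at finite warping, for any intersection numbers, charges and
number of five-branes. It is the Lagrangian (\ref{Lfull}), with $\cF$ given by
(\ref{HF}). As in \cite{DS}, Bianchi identities are field equations. The
simplification comes from treating all moduli as linear multiplets: the
four-form Bianchi identity then makes $H(y)$ piecewise linear, and $e^K$ is an
integral along this path. The K\"ahler metric is positive on the whole space of
vacua, the chiral moduli determine the vacuum uniquely, and the no-scale
identity holds.

The chiral form of $K$ requires a Legendre transformation which is elementary
only in special cases. It is not needed for the scalar potential (\ref{VF}).
The result applies as long as $H(y)$ stays in $\cC$. We have not treated vacua
in which the K\"ahler class crosses a wall of $\cK$ along the orbifold.

The corrections that we have omitted are governed by parameters other than the
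warping. Under $s^A\to\Lambda s^A$ the shape of the warped profile is
unchanged. In eleven-dimensional Planck units, the size of $X$ grows as
$\Lambda^{1/6}$ and the length of the orbifold as $\Lambda^{2/3}$. We therefore
expect (\ref{main}) to be the leading K\"ahler potential of the full theory
along every such ray, however strong the warping.

\section*{Appendix: Notations and conventions}

\noindent{\it Metrics and indices.}
The signature is $(-,+,\dots,+)$. In component actions, $R$ is positive on a
sphere, which is opposite to the convention of \cite{DS}. Indices
$\alpha,\beta$ are five-dimensional and $\mu,\nu$ four-dimensional, and
$e=\sqrt{-\det g_{\mu\nu}}$. The induced metric on a source is $\gamma$. We
write $\beta\sdot\tau=\beta_i\tau^i$ and $(x)_+=\max(x,0)$.

\medskip
\noindent{\it Superconformal densities.}
These are normalized as in \cite{DS}. In particular
$-2[(S+\ov S)\Omega]_D=\frac14[S\,{\cal W}{\cal W}]_F$ up to a derivative,
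where ${\cal W}$ is the gauge field strength multiplet.

\medskip
\noindent{\it Eleven-dimensional fields.}
The metric is $\cV^{-2/3}ds_5^2+ds_X^2$, and the K\"ahler form of $X$ is
$\cV^{1/3}b^i\omega_i$. The three-form contains $A^i\wedge\omega_i$, and the
internal four-form has periods $\alpha_i$. The matrices in (\ref{S5}) arise
from $\int_X\omega_i\wedge*\omega_j=\cV^{1/3}G_{ij}(b)$.

\medskip
\noindent{\it Five-brane terms.}
A wrapped curve has an area proportional to $\cV^{1/3}\beta^n\sdot b$. The
tension term in (\ref{S5}) is $\cV^{-4/3}$ times this area, and the coefficient
of $j_n^2$ is $\cV^{-2/3}$ divided by it. The numerical factors are those of
\cite{BL}, where $h^{1,1}=1$. For $\cN=b^3$, our charges and vector field are
twice theirs. The jump of $\sigma$ is the dual form of the coupling of the
three-form to $d\chi_n$. It is compatible with the gauge transformations
$\delta A^i=d\lambda^i$, $\delta\sigma=-\alpha\sdot\lambda$ and
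$\delta\chi_n=\beta^n\sdot\lambda$.

\end{document}
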